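# On threshold models with long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold models with finitely many lags are known to imitate long memory. This paper shows that they can possess it, even with two regimes and independent Gaussian noise. The class of two-regime Gaussian threshold ARMA$(p,q)$ models contains a long-memory process if and only if $p\ge1$ and $p+q\ge2$, and in that case every Hurst index in $(1/2,1)$ occurs.

*Keywords:* ACF; ergodicity; feedback; long memory; random walk in a cone; stationarity; thresholds

## 1. Introduction

Following Granger and Joyeux [15], long memory has usually been modelled by filters that reach into the infinite past. A rival explanation of slowly decaying autocorrelations is a switch between regimes. The simplest device that generates its own switches is the threshold model of Tong [22], in which one lagged observation decides which of two linear equations applies. It is natural to ask whether such feedback, with finitely many lags and thin-tailed noise, can create long memory.

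That it can imitate long memory is well known. Granger and Teräsvirta [16] gave a threshold example, and Diebold and Inoue [13] studied switching models whose parameters vary with the sample size. Li, Ling and Tong [18] showed that the autocorrelation function (ACF) of a threshold moving-average model can decay very slowly, but that the rate is always exponential. They also noted how little success there had been in finding a nonlinear autoregression with long memory. For the ergodicity of first-order threshold autoregressive (TAR) and threshold ARMA (TARMA) models, see Chan *et al.* [5], Chen and Tsay [6] and Chan and Goracci [4].

Power-law dependence has been obtained from other ingredients. Regimes with heavy-tailed durations appear in Gourieroux and Jasiak [14] and Davidson and Sibbertsen [9]. Chen, Hansen and Carrasco [7] used diffusions with weak mean reversion in the tails. Meitz and Saikkonen [19] obtained polynomial mixing bounds for TAR(1) models with heavy-tailed noise. Closest in aim is Kapetanios [17], whose abstract reports arbitrary degrees of long memory through a suitable definition of the regimes. We know of no proof of long memory for a model with the ordinary threshold rule and Gaussian noise.

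In this paper we determine exactly the orders at which such a model can have long memory. Two explicit families, of orders $(1,1)$ and $(2,0)$, each attain every Hurst index in $(1/2,1)$, and we find the asymptotic form of their ACFs. The first has a closed-form solution with Gaussian tails, and its mechanism resembles Bouchaud's trap model [2]. The second is a pure autoregression with no unit root in either regime. Its memory comes from a random walk in a cone that is hidden in the pattern of switches. Dembo, Ding and Yan [11] related the persistence of linear autoregressions to Brownian motion in cones, and our use of a harmonic function and a Brownian coupling follows the strategy of Denisov and Wachtel [12].

Section 2 gives the classification, Section 3 the two families, and Section 4 some closing comments. The proofs are in the Appendix.

## 2. The memory of TARMA$(p,q)$ models

Consider the TARMA$(p,q)$ model
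$$
y_n=\begin{cases}
\mu_1+\sum_{i=1}^p\phi_{1i}y_{n-i}+e_n+\sum_{i=1}^q\psi_{1i}e_{n-i},&\text{if } y_{n-d}\le r,\\[2pt]
\mu_2+\sum_{i=1}^p\phi_{2i}y_{n-i}+e_n+\sum_{i=1}^q\psi_{2i}e_{n-i},&\text{if } y_{n-d}> r,
\end{cases}\tag{2.1}
$$
where $d\ge1$, $r\in\mathbb R$, and the coefficients are real and may vanish. Throughout, $\{e_n\}$ is i.i.d. standard normal.

A *stationary solution* is one for which $\{(y_n,e_n)\}$ is strictly stationary and $e_n$ is independent of the past. Write $\gamma_k=\operatorname{Cov}(y_0,y_k)$ and $\rho_k=\gamma_k/\gamma_0$. The solution has *long memory* if its variance is finite and $\sum_k|\rho_k|=\infty$. It has *Hurst index* $H$ if $\operatorname{Var}(y_1+\dots+y_n)$ is regularly varying with index $2H$. Any $H>1/2$ implies long memory.

**Theorem 2.1.**

(i) *If $p=0$ or $(p,q)=(1,0)$, then every stationary solution of (2.1) has finite variance, and $\rho_k=O(\rho^k)$ for some $\rho\in(0,1)$.*

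(ii) *For every other pair $(p,q)$ and every $H\in(1/2,1)$, there is a model (2.1) with $d=1$ whose stationary solution exists, is unique in law, is ergodic and has Hurst index $H$.*

The case $p=0$ is due to Li, Ling and Tong [18]. The main assertion is (ii), which follows from the two theorems of the next section.

## 3. The ACF of TARMA(1,1) and TAR(2) models

For $\psi\in(0,1)$, consider first
$$
y_n=\begin{cases}
e_n-\psi e_{n-1},&\text{if } y_{n-1}\le0,\\
y_{n-1}+e_n-e_{n-1},&\text{if } y_{n-1}>0.
\end{cases}\tag{3.1}
$$

**Theorem 3.1.** *Model (3.1) has a unique stationary solution. It is ergodic and equals*
$$
y_n=e_n+\max\{-\psi e_j:\ j<n,\ e_j<0,\ e_i>\psi e_j\text{ for all }j<i<n\}\quad\text{a.s.}
$$
*Moreover, $\mathbb E\exp(ty_0^2)<\infty$ for some $t>0$ and, with $\alpha=\psi^{-2}$,*
$$
\gamma_k\sim\psi^{-1}(2\pi)^{(\alpha-1)/2}\,\Gamma(\alpha-1)\,(2\log k)^{(\alpha+1)/2}\,k^{1-\alpha}.
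$$
*Thus long memory holds if and only if $\psi\ge1/\sqrt2$. For $\psi>1/\sqrt2$ the Hurst index is $(3-\alpha)/2$.*

In the upper regime, $y_n$ is white noise about a level. Roughly, a high level $z$ is created at rate $e^{-\alpha z^2/2}$ and lasts for a time $e^{z^2/2}$. The two Gaussian tails combine into a power law.

This mechanism needs a moving-average term, but long memory does not. For $c\in(0,1/2)$, put
$$
a=\frac{7c}{8-4c^2},\qquad \kappa=\frac{1-4c^2}{4-2c^2},
$$
and consider the TAR(2) model
$$
y_n=\begin{cases}
a\,y_{n-1}+\tfrac14y_{n-2}+e_n,&\text{if } y_{n-1}\le0,\\
-c\,y_{n-1}-2y_{n-2}+e_n,&\text{if } y_{n-1}>0.
\end{cases}\tag{3.2}
$$
Define $\omega\in(0,\pi/2)$ and $\theta$ by
$$
\cos\omega=\frac{a+4c}{a^2+\kappa^2+4c^2+5/4},\qquad\theta=\frac{\pi}{2\omega}.
$$
The numerator of $\cos\omega$ increases with $c$. The denominator exceeds it by $(\frac12-a)^2+(1-2c)^2+\kappa^2$, which decreases to zero. Hence $\theta$ increases continuously from $1$ to $\infty$ as $c$ runs through $(0,1/2)$.

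**Theorem 3.2.** *Model (3.2) has a stationary solution, which is unique in law and ergodic. Its variance is finite if and only if $\theta>2$. In that case*
$$
\gamma_k=(\lambda_k+o(1))\,k^{2-\theta},
$$
*where $\lambda_{k+6}=\lambda_k$ and $\lambda_0+\dots+\lambda_5>0$. Thus long memory holds if and only if $2<\theta\le3$. For $2<\theta<3$,*
$$
\operatorname{Var}(y_1+\dots+y_n)\sim Cn^{4-\theta}
$$
*with $C>0$, and the Hurst index is $2-\theta/2$.*

The lower regime of (3.2) is stable, and the upper regime has complex roots of modulus $\sqrt2$. While the signs follow the cycle $+,+,-$, six steps bring the noise-free system back to its starting point. The noise therefore accumulates as a planar random walk, and the cycle lasts until this walk leaves a wedge of angle $\omega$.

**Example 3.1.** Take $\psi=0.8$ in (3.1). Then $\rho_k$ is asymptotically proportional to $k^{-9/16}(\log k)^{41/32}$, and $H=23/32$. The model is invertible: an error in a computed residual is unchanged in the upper regime and is multiplied by $\psi$ at each visit to the lower one.

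**Example 3.2.** Taking $c=1/4$ in (3.2) gives
$$
y_n=\begin{cases}
\frac7{31}y_{n-1}+\frac14y_{n-2}+e_n,&\text{if } y_{n-1}\le0,\\
-\frac14y_{n-1}-2y_{n-2}+e_n,&\text{if } y_{n-1}>0.
\end{cases}
$$
Here $\cos\omega=2356/3053$, so $\theta\approx2.279$ and $H\approx0.86$.

## 4. Concluding remarks

One threshold and two lags suffice to turn Gaussian white noise into a process with any Hurst index in $(1/2,1)$. Long memory and threshold feedback are therefore not mutually exclusive explanations of a slowly decaying ACF. Also, for a Gaussian TAR(2) model, ergodicity and a finite variance do not imply geometric mixing.

Both families satisfy exact equalities among their coefficients, and we do not claim that long memory survives arbitrary perturbations. Our results concern second-order properties. By analogy with [9], we expect the partial sums to have stable limits rather than fractional Brownian ones, but this is not proved here.

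## Appendix: Proofs of theorems

The letter $C$ denotes a positive constant that may change from line to line.

### A.1. Proof of Theorem 2.1

For (ii), use Theorem 3.1 with $\alpha=3-2H$ if $p,q\ge1$, and Theorem 3.2 with $\theta=4-2H$ if $p\ge2$. For $p=0$, part (i) is contained in Theorems 2.1 and 3.1 of [18].

Let $(p,q)=(1,0)$, and translate so that $r=0$. Put $R_n=|y_n|$, and let $s_n\in\{-1,1\}^d$ list the signs of $y_n,\dots,y_{n-d+1}$, with zero counted as negative. The chain $(R_n,s_n)$ has a positive $d$-step density, bounded below on bounded sets. So it is irreducible and aperiodic, and bounded sets are small.

Let $\phi(s)$ be the slope selected by $s_n=s$. If $\phi(s)\ne0$, let $\epsilon$ be the sign of $\phi(s)s^{(1)}$, and put $f(s)=(\epsilon,s^{(1)},\dots,s^{(d-1)})$. For a constant $m(s)$,
$$
R':=\epsilon y_{n+1}=|\phi(s)|R_n+m(s)+\epsilon e_{n+1},
$$
and the next state is $(R',f(s))$ whenever $R'>0$. On each cycle of $f$, choose $A(s)>0$ and $b(s)$ such that
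$$
A(f(s))|\phi(s)|=\Lambda A(s),\qquad A(f(s))m(s)+b(f(s))-b(s)=M.
$$
Here $\Lambda$ is the geometric mean of $|\phi(s)|$ over the cycle, and $M$ is the arithmetic mean of $A(f(s))m(s)$. With $W(R,s)=A(s)R+b(s)$,
$$
W(R',f(s))-W(R_n,s)=(\Lambda-1)A(s)R_n+M+A(f(s))\epsilon e_{n+1}.
$$

Suppose some cycle has $\Lambda>1$, or $\Lambda=1$ and $M\ge0$. The drift is then nonnegative above some $R_*>0$. Start at $(R,s)$ on this cycle with $R>R_*$, and let $T$ be the first time that $R'\le R_*$. If $\mathbb ET<\infty$, optional stopping gives $W(R,s)\le\max_{s'}W(R_*,s')$, which fails for large $R$. The chain cannot enter $\{R\le R_*\}$ before $T$. So the mean hitting time of this set is infinite from a set of positive measure, which excludes an invariant probability [20, Chapter 11].

Hence, if a stationary solution exists, every cycle has $\Lambda<1$, or $\Lambda=1$ and $M<0$. Off the cycles set $b=0$. Put $A(s)=1$ if $\phi(s)=0$, and recursively $A(s)=2|\phi(s)|A(f(s))$ at the remaining states. Wherever $f$ is defined, the drift is now at most some $-\eta<0$ for large $R_n$. Thus, for small $t>0$ and large $R_n$,
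$$
\mathbb E\big[e^{tW(R_{n+1},s_{n+1})}\mid R_n,s_n\big]\le e^{-t\eta/2}e^{tW(R_n,s_n)}+C.
$$
The constant covers the cases $\phi(s)=0$ and $R'\le0$, in which $R_{n+1}\le C+|e_{n+1}|$. This is a geometric drift condition whose test function dominates a multiple of $y_n^2$. It gives a finite variance and geometrically decaying covariances [20, Theorems 15.0.1 and 16.1.5]. ∎

### A.2. Proof of Theorem 3.1

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. With $\xi_n=-e_n$ and $x_n=y_n-e_n$, model (3.1) becomes
$$
x_{n+1}=\psi\xi_n\ \text{ if }\xi_n\ge x_n,\qquad x_{n+1}=x_n\ \text{ otherwise.}\tag{A.1}
$$

*The solution.* Let $J_n$ be the set of $j<n$ with $\xi_j>0$ and $\psi\xi_j>\xi_i$ for all $j<i<n$. It contains the last $j<n$ with $\xi_j>0$. Its expected size is $\int_0^\infty\varphi(u)/\bar\Phi(\psi u)\,du<\infty$. So $x_n=\max_{j\in J_n}\psi\xi_j$ is positive and finite.

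If $\xi_n\ge x_n$, then $J_{n+1}=\{n\}$. Otherwise the maximizing index stays in $J_{n+1}$ and remains maximizing. Hence (A.1) holds. This solution is stationary and ergodic, being a fixed function of the shifted noise.

Two solutions that are at most $L>0$ at time $-n$ merge at the first subsequent time with $\xi_i\ge L$. So any other stationary solution $\tilde x$ satisfies
$$
\mathbb P(x_0\ne\tilde x_0)\le\mathbb P(x_0>L)+\mathbb P(\tilde x_0>L)+\Phi(L)^n.
$$
Letting $n\to\infty$ and then $L\to\infty$ proves uniqueness.

By (A.1) and stationarity, the distribution function $F$ of $x_0$ satisfies
$$
F(dz)=\frac{\varphi(z/\psi)F(z/\psi)}{\psi\,\bar\Phi(z)}\,dz,\qquad z>0.\tag{A.2}
$$
This density is $O(ze^{-(\alpha-1)z^2/2})$ at infinity, which gives the moment assertion.

*The covariance.* For $k\ge2$, let $M=\max_{1\le i<k}\xi_i$. Let $x_k'$ be the maximum of $\psi\xi_j$ over $j\in J_k$ with $j\ge1$, or zero if there is no such $j$. If $M<x_1$, then $x_k=x_1$. Otherwise $J_k$ contains no $j\le0$, so $x_k=x_k'$. Therefore
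$$
y_k=e_k+x_k'+(x_1-x_k')\mathbb 1(M<x_1).
$$
Since $(e_k,x_k',M)$ is independent of $(y_0,x_1)$, we obtain, with $\mu=\mathbb Ey_0$,
$$
\gamma_k=\mathbb E[(y_0-\mu)G_k(x_1)],\qquad G_k(z)=\mathbb E[z-x_k';\,M<z].
$$

Bounding the maximum by a sum gives
$$
\mathbb E[x_k'\mid M<z]\le\sum_{i\ge0}\int_0^z\psi u\Big(\frac{\Phi(\psi u)}{\Phi(z)}\Big)^i\frac{\varphi(u)}{\Phi(z)}\,du=\int_0^z\frac{\psi u\,\varphi(u)}{\bar\Phi(\psi u)-\bar\Phi(z)}\,du .
$$
For large $z$ the last denominator is at least $\bar\Phi(\psi u)/2$, so the integral is bounded. For bounded $z$, use $x_k'\le z$. Hence $G_k(z)=(z+O(1))\Phi(z)^{k-1}$, uniformly in $k$ and $z>0$.

On $\{\xi_0<x_0\}$ we have $x_1=x_0$. On the complement, $x_1=\psi\xi_0$ and $|y_0|\le\xi_0$. Thus
$$
\gamma_k=\int_0^\infty[(z-\mu)\Phi(z)+\varphi(z)]G_k(z)F(dz)+O\Big(\int_0^\infty(1+z)^2\Phi(z)^{k-1}\varphi(z/\psi)\,dz\Big).
$$
Any bounded range of $z$ contributes an exponentially small amount. Since $\bar\Phi(z)\to0$ and $F(z/\psi)\to1$ as $z\to\infty$, (A.2) yields
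$$
\gamma_k\sim\int_0^\infty z^2\,\Phi(z)^{k-1}\frac{\varphi(z/\psi)}{\psi\,\bar\Phi(z)}\,dz .
$$

Substitute $s=\bar\Phi(z)$. We have $\varphi(z/\psi)=(2\pi)^{(\alpha-1)/2}\varphi(z)^\alpha$, while $\varphi(z)\sim zs$ and $z^2\sim2\log(1/s)$ as $s\to0$. So
$$
\gamma_k\sim\psi^{-1}(2\pi)^{(\alpha-1)/2}\int_0^{1/2}\big(2\log\tfrac1s\big)^{(\alpha+1)/2}s^{\alpha-2}(1-s)^{k-1}\,ds .
$$
Putting $s=u/k$ and using dominated convergence gives the stated formula. The remaining assertions follow by summation. ∎

### A.3. Proof of Theorem 3.2

Let $X_n=(y_n,y_{n-1})$ and $Q=(0,\infty)\times(-\infty,0]$. Call $n$ an *up-crossing* if $X_n\in Q$. We write $|x|$ for the maximum norm, $\langle x\rangle=1+|x|$, and $\mathbb P_x$ for the law given $X_0=x$. A quantity is *negligible* if it decays faster than every power of the time parameter. By Hölder's inequality, events of negligible probability can be discarded from all the expectations below.

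The constants satisfy $0<a<1/2$, $\kappa>0$ and
$$
ac+\kappa=\tfrac14,\qquad 2a+c\kappa=2c.\tag{A.3}
$$

**Step 1. The hidden random walk.** Start at $x\in Q$. Let $\tau$ be the first time at which the signs of $y_0,y_1,\dots$ depart from $+,+,-,+,+,-,\dots$, with zero counted as negative. Define linear forms $l_n$, $n\in\mathbb Z$, by
$$
l_0(z)=z_1,\qquad l_1(z)=\frac{2az_1+z_2}{\kappa},\qquad l_2(z)=-\frac{z_1/2+cz_2}{\kappa},
$$
and $l_{n+3}(z_1,z_2)=l_n(z_2,z_1)$. By (A.3), $l_n=al_{n-1}+l_{n-2}/4$ if $3\mid n$, and $l_n=-cl_{n-1}-2l_{n-2}$ otherwise.

Put $v_1=(0,\kappa)$, $v_2=(-\frac12,a)$ and $v_3=(-2c,1)$, and obtain $v_{n+3}$ from $v_n$ by exchanging coordinates. Then $l_n(v_n)=1$ and $l_{n-1}(v_n)=0$. Let $z=z(x)$ solve $(l_0(z),l_{-1}(z))=x$, and set $Z_n=z+\sum_{j=1}^nv_je_j$. By induction,
$$
X_n=(l_n(Z_n),\,l_{n-1}(Z_n)),\qquad n\le\tau.\tag{A.4}
$$

The increments of $(Z_{6m})$ are i.i.d. Gaussian. Both coordinates have variance $a^2+\kappa^2+4c^2+5/4$, and their covariance is $-(a+4c)$. Adding independent bridges, we obtain a planar Brownian motion $B$ with correlation $-\cos\omega$ and $Z_{6m}=z+B(6m)$. Let $T(z)$ be the exit time of $z+B$ from $K=(0,\infty)^2$.

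A linear map that standardizes $B$ takes $K$ to a wedge of angle $\omega$, and the diagonal to its bisector. Let $\|z\|$ and $\eta_z\in(0,\omega)$ be polar coordinates in this wedge. Define $h(z)=\|z\|^{2\theta}\sin(2\theta\eta_z)$ on $K$, and $h=0$ elsewhere. Since $h$ is harmonic for $B$ in $K$, the process $h(z+B(t))\mathbb 1(T(z)>t)$ is a martingale. Differentiation shows that $h$ is nondecreasing in the direction $(1,1)$, and that
$$
|h(z)-h(w)|\le C|z-w|(|z|+|w|)^{2\theta-1}.\tag{A.5}
$$

The transition density of the killed motion is [1]
$$
g_t(z,w)=\frac{C_0}{t}e^{-(\|z\|^2+\|w\|^2)/2t}\sum_{j\ge1}I_{2j\theta}\Big(\frac{\|z\|\|w\|}{t}\Big)\sin(2j\theta\eta_z)\sin(2j\theta\eta_w),
$$
where $I_b$ is the modified Bessel function. Use $|\sin ju|\le j|\sin u|$ and $1\le I_b(u)\Gamma(b+1)(u/2)^{-b}\le e^u$. For $|z|=O(\sqrt t)$ these give
$$
g_t(z,w)\le Ct^{-2\theta-1}h(z)h(w)e^{-\|w\|^2/3t},\qquad\mathbb P(T(z)>t)\le Ch(z)t^{-\theta}.\tag{A.6}
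$$
They also show that, as $z\to0$ in $K$, locally uniformly in $t>0$,
$$
g_t(z,w)/h(z)\to g_t^0(w):=C_1t^{-2\theta-1}h(w)e^{-\|w\|^2/2t},\qquad C_1>0.\tag{A.7}
$$

**Step 2. The length of the pattern.** Let $n\ge6$ and $z^\pm=z\pm(\log n)(1,1)$. Outside an event of negligible probability, we have coordinatewise
$$
z^-+B(t)<Z_j<z^++B(t)\qquad(0\le j,t\le n,\ |j-t|\le6).\tag{A.8}
$$
On $K$, each $l_j$ has the sign required by the pattern. Also $l_{6m}(z)=z_1$ and $l_{6m+3}(z)=z_2$. So, under (A.8),
$$
T(z^-)>n\ \Longrightarrow\ \tau>n\ \Longrightarrow\ T(z^+)>n.\tag{A.9}
$$
Combine this with the martingale property, the monotonicity of $h$, (A.5) and (A.6). For $6\mid n$ and $|x|=O(\sqrt n)$ we get
$$
\big|\mathbb E_x[h(Z_n);\tau>n]-h(z)\big|\le C\Delta,\qquad n^\theta\mathbb P_x(\tau>n)\le Ch(z)+C\Delta,\tag{A.10}
$$
where $\Delta=(|x|+\log n)^{2\theta-1}\log n$.

Write $u_n=\mathbb E_x[h(Z_n);\tau>n]$ and $q_n=1+n^\theta\mathbb P_x(\tau>n)$. Let $m,n$ be multiples of 6 with $m\ge|x|^2$ and $m^2\le n\le m^4$. On $\{\tau>m\}$ we have $X_m\in Q$ and $z(X_m)=Z_m$. Outside a negligible event, $|Z_m|\le\sqrt m\log m$. Apply the Markov property at $m$, and then (A.10) with $\Delta\le Cm^{\theta-1/3}$. For a constant $C_2\ge1$,
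$$
|u_n-u_m|\le C_2m^{-1/3}q_m,\qquad q_n\le C_2(1+u_m)+C_2m^{-1/3}q_m .
$$
Thus $M_n=\max(1+u_n,\,q_n/C_2)$ satisfies $M_n\le(1+C_2^2m^{-1/3})M_m$.

Iterate along $m_0=6\lceil\langle x\rangle^2\rceil$, $m_{i+1}=m_i^2$. Since $M_{m_0}\le C\langle x\rangle^{2\theta}$, we obtain $M_n\le C\langle x\rangle^{2\theta}$ for all multiples $n\ge m_0^2$ of 6. It follows that $u_n$ converges along multiples of 6 to a limit $V(x)\ge0$. Using (A.10) at $m_0$, and the trivial bound on $q_n$ for $n<m_0^2$, we find
$$
V(x)=h(z(x))+O(\langle x\rangle^{2\theta-2/3}),\qquad\mathbb P_x(\tau>n)\le C\langle x\rangle^{4\theta}n^{-\theta}.\tag{A.11}
$$
Every point of $K$ equals $z(x)$ for some $x\in Q$. Hence $V>0$ on a nonempty open subset of $Q$.

Next, let $j,k\to\infty$ in fixed residue classes modulo 6, with $j/k\to t>0$. We claim that
$$
k^{\theta-1}\mathbb E_x[y_jy_{j+k};\tau>j+k]\to V(x)J_{j,k}(t),\tag{A.12}
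$$
where
$$
J_{j,k}(t)=\int_K\int_Kg_t^0(z)\,g_1(z,w)\,l_j(z)\,l_{j+k}(w)\,dw\,dz
$$
depends on $j,k$ only through their residues.

Condition at time $m=6\lceil\sqrt k\rceil$. The nonzero coefficients of each $l_i$ have a common sign. So by (A.4), (A.8) and (A.9), the conditional expectation lies, up to negligible terms, between the two values of
$$
\int_K\int_Kg_{j-m}(z',z)\,g_k(z,w)\,l_j(z)\,l_{j+k}(w)\,dw\,dz
$$
at $z'=Z_m\pm\log(j+k)(1,1)$. By scaling, (A.6) and (A.7), this integral equals $k^{1-\theta}h(z')(J_{j,k}(t)+o(1))$, uniformly for $|z'|\le2\sqrt m\log m$. By (A.5), for either sign,
$$
\mathbb E_x[h(z');\tau>m]=u_m+O(m^{-1/3}q_m)\to V(x).
$$
This proves (A.12). The same argument without the linear forms gives
$$
n^\theta\mathbb P_x(\tau>n)\to V(x)\int_Kg_1^0(w)\,dw.\tag{A.13}
$$

**Step 3. After the pattern breaks.** For any initial $x\in\mathbb R^2$, let $U\ge0$ be the first up-crossing. Before $U$, the path consists of at most one positive run followed by one nonpositive run. Three consecutive positive values satisfy
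$$
y_n+cy_{n-1}+2y_{n-2}=e_n.\tag{A.14}
$$
They are therefore bounded by $Ce_n$, and a positive run of length at least two continues with conditional probability at most $1/2$.

A nonpositive run follows a stable Gaussian AR(2) equation, because $a+1/4<1$. That autoregression is geometrically ergodic with a drift function comparable to $\langle x\rangle$. Consequently,
$$
|X_j|\le C\Big(|x|+\max_{1\le i\le j}|e_i|\Big)\quad(j\le U),\qquad\mathbb P_x(U>n)\le C\langle x\rangle e^{-n/C}.\tag{A.15}
$$

Return to $x\in Q$, and let $\sigma$ be the first up-crossing after $\tau$. Note that $\tau$ itself is not an up-crossing. By (A.4) and (A.15),
$$
\mathbb P_x(\tau\le n-\sqrt n,\ \sigma>n)\le C(\langle x\rangle+\sqrt n)e^{-\sqrt n/C}.
$$
With (A.11) and (A.13), this gives
$$
\mathbb P_x(\sigma>n)\le C\langle x\rangle^{4\theta}n^{-\theta},\qquad\mathbb P_x(\tau\le n<\sigma)=o(n^{-\theta}).\tag{A.16}
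$$

Since $|e_i|\le C|Z_i-Z_{i-1}|$, (A.4) and (A.15) also give $|X_j|\le C\max_{i\le j}|Z_i|$ for $j\le\sigma$. For $b>2\theta$, the Burkholder–Rosenthal inequality [3] yields
$$
\mathbb E_x\max_{i\le\sigma\wedge n}|Z_i|^b\le C|x|^b+C\,\mathbb E_x(\sigma\wedge n)^{b/2}.
$$
Hence, by (A.16),
$$
\mathbb E_x\Big[\max_{0\le j\le n}|y_j|^b;\ \sigma>n\Big]\le C_b\langle x\rangle^{b+4\theta}(1+n)^{b/2-\theta}.\tag{A.17}
$$
Hölder's inequality extends this to all $b\ge0$. By Cauchy–Schwarz, (A.16) and (A.17) with $b=4$, the limit (A.12) remains true with $\sigma$ in place of $\tau$.

**Step 4. The next pattern starts small.** Let $\bar e$ be the maximum of $|e_i|$ over $\max(1,\sigma-3)\le i\le\sigma$. We show that
$$
|X_\sigma|\le\tfrac12|x|\,\mathbb 1(\sigma=2)+C\bar e.\tag{A.18}
$$
Let $m$ be the last up-crossing before $\sigma$. It is the largest multiple of 3 below $\tau$. The values $y_m,\dots,y_{\sigma-1}$ consist of $i\ge1$ positive ones followed by $j\ge1$ nonpositive ones, with $(i,j)\ne(2,1)$. There are four cases.

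- If $j\ge2$, then $y_\sigma+a|y_{\sigma-1}|+|y_{\sigma-2}|/4=e_\sigma$, so $|X_\sigma|\le C\bar e$.
- If $j=1$ and $i\ge3$, then (A.14) gives $|X_{\sigma-2}|\le C\bar e$, so $|X_\sigma|\le C\bar e$.
- If $i=j=1$ and $m=0$, then $\sigma=2$. Since $y_{-1}\le0$ and $y_1\le0$, we have $|y_1|\le cy_0+\bar e$ and $0<y_2\le y_0/4+\bar e$.
- If $i=j=1$ and $m\ge3$, put $u=y_{m-2}>0$ and $v=-y_{m-1}\ge0$. Since $y_{m-3}>0$, we have $cu\le v+\bar e$. Also $y_m\le u/4+\bar e$. Now $y_{m+1}\le0$ gives $2v\le cy_m+\bar e\le v/4+3\bar e$. Thus $v$, $u$ and $y_m$ are at most $C\bar e$, and so is $|X_\sigma|$, because $\sigma=m+2$.

**Step 5. Stationarity and mixing.** Let $f(x)=\langle x\rangle^{8\theta}$. By Wald's identity and (A.16), $\mathbb E_x\bar e^{\,8\theta}\le C\,\mathbb E_x\sigma\le C\langle x\rangle^{4\theta}$. So (A.18) gives
$$
(\mathbb E_xf(X_\sigma))^{1/(8\theta)}\le\langle x\rangle/2+C\langle x\rangle^{1/2}.
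$$
Therefore $\mathbb E_xf(X_\sigma)\le f(x)/2$ for $x\in Q$ outside a bounded set $D\subset Q$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the iterates of $\sigma$, and let $N$ be the first $i\ge1$ with $X_{\sigma_i}\in D$. Then $\mathbb E_x[f(X_{\sigma_i});N>i]\le C2^{-i}f(x)$. For $1<s<\theta$, (A.16) gives $\mathbb E_x\sigma^s\le Cf(x)$. Minkowski's inequality now yields
$$
(\mathbb E_x\sigma_N^s)^{1/s}\le\sum_{i\ge0}\big(C2^{-i}f(x)\big)^{1/s}.
$$
This is a subsampled drift argument of the kind studied in [8]. Thus the return time to $D$ has an $s$th moment that is bounded on $D$. By (A.15), $D$ is reached almost surely from every point.

The two-step density of $X_n$ is positive and bounded below on bounded sets. So $D$ is small, and the chain is aperiodic and positive Harris recurrent. This proves existence, uniqueness in law and ergodicity.

For such a chain, a bounded $s$th moment of the return time to a small set implies that the stationary $\beta$-mixing coefficients are $O(k^{1-s})$; see [21] and the proof of Theorem 2 in [19]. Hence
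$$
\beta_k\le k^{1-\theta+o(1)}.\tag{A.19}
$$

**Step 6. Moments of the stationary solution.** From now on the process is stationary. Call an up-crossing $n$ a *restart* unless $y_{n-4},\dots,y_{n-1}$ have signs $-,+,+,-$. From any up-crossing, the time to the next restart is $\sigma$. Put
$$
\nu(A)=\mathbb P(0\text{ is a restart},\ X_0\in A).
$$
The vector $(y_{-2},y_{-1},y_0)$ has a positive density, and an up-crossing at 0 with $y_{-2}\le0$ is a restart. So $\nu$ charges every nonempty open subset of $Q$. Iterating (A.18) backwards shows that, almost surely, at every restart $n$,
$$
|X_n|\le C\sum_{i\ge0}2^{-i/2}|e_{n-i}|.\tag{A.20}
$$
The right side has Gaussian tails. Thus $\nu$ has all moments, and $0<\nu(V)<\infty$.

Let $A_k$ be the event that there is no restart in $(0,k]$. Decomposing according to the last restart at or before time 0, we have for $G\ge0$
$$
\mathbb E[G(y_0,y_k);A_k]=\sum_{j\ge0}\mathbb E_\nu[G(y_j,y_{j+k});\ \sigma>j+k].\tag{A.21}
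$$
With $k=0$, (A.17) shows that $\mathbb E|y_0|^b<\infty$ for $0\le b<2\theta-2$.

If $\theta\le2$, apply Fatou's lemma to (A.21), using (A.12) along multiples of 6. This gives
$$
\mathbb Ey_0^2\ge\liminf_{k\to\infty,\ 6\mid k}k^{\theta-2}\,\mathbb E|y_0y_k|\ge\frac{\nu(V)}6\int_0^\infty J_{0,0}(t)\,dt.
$$
Restricting the integral that defines $J_{0,0}$ to $z\in[\sqrt t,2\sqrt t]^2$ shows that $J_{0,0}(t)\ge t^{1-\theta}/C$ for large $t$. So the variance is infinite.

**Step 7. The covariance.** Assume $\theta>2$. Put $L=k^{1/3}$, $y_n'=y_n\mathbb 1(|y_n|>L)$ and $y_n''=y_n-y_n'$. Apply (A.17) with $b=4\theta$ for $j\le L^2$, and with $b=1$ for $j>L^2$. This gives
$$
\sum_{j\ge0}\ \sup_{x\in Q}\ \langle x\rangle^{-8\theta}\,\mathbb E_x[|y_j'|;\sigma>j]\le CL^{3-2\theta},\qquad\mathbb E|y_0'|\le CL^{3-2\theta}.\tag{A.22}
$$
We show that
$$
\gamma_k=\mathbb E[y_0y_k;A_k]+o(k^{2-\theta})\tag{A.23}
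$$
by bounding four errors.

First, Davydov's inequality [10] bounds both $|\operatorname{Cov}(y_0'',y_k)|$ and $|\operatorname{Cov}(y_0',y_k'')|$ by $CL(\mathbb E|y_0|^b)^{1/b}\beta_k^{1-1/b}$ for $b>1$. Take $b$ arbitrarily close to $2\theta-2$ from below and use (A.19). Both covariances are at most $k^{11/6-\theta+o(1)}$.

Second, $(\mathbb Ey_0')^2\le CL^{6-4\theta}=Ck^{2-4\theta/3}$.

Third, by (A.20), outside a negligible event every restart $i\in(0,k]$ has $|X_i|\le\log k$. Decompose according to the last such restart, and use the Markov property and (A.22). Up to a negligible term,
$$
\mathbb E[|y_0'y_k'|;A_k^c]\le\mathbb E|y_0'|\sum_{j\ge0}\ \sup_{x\in Q,\ |x|\le\log k}\mathbb E_x[|y_j'|;\sigma>j]\le C(\log k)^{8\theta}k^{2-4\theta/3}.
$$

Fourth, (A.21) and (A.17) give
$$
\mathbb E[|y_0y_k-y_0'y_k'|;A_k]\le L\,\mathbb E[|y_0|+|y_k|;A_k]\le Ck^{11/6-\theta}.
$$
All four errors are $o(k^{2-\theta})$, which proves (A.23).

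Finally, apply (A.21) to $y_0y_k$ and split the sum according to the residue $i$ of $j$ modulo 6. Write each part as $k/6$ times an integral over $t>0$, with $j=6\lfloor tk/6\rfloor+i$. After multiplication by $k^{\theta-1}$, the integrand is bounded by $C(1+t)^{1-\theta}$, by (A.17). This bound is integrable since $\theta>2$. By (A.12) for $\sigma$ and dominated convergence in $x$, the integrand tends to $\nu(V)J_{i,k}(t)$ along each residue class of $k$. Hence
$$
\gamma_k=(\lambda_k+o(1))k^{2-\theta},\qquad\lambda_k=\frac{\nu(V)}6\sum_{i=0}^5\int_0^\infty J_{i,k}(t)\,dt .
$$

The form $l=l_0+\dots+l_5$ equals $[1+(\frac12+2a-c)/\kappa](z_1+z_2)$, which is positive on $K$. Therefore
$$
\sum_{k=0}^5\lambda_k=\frac{\nu(V)}6\int_0^\infty\!\!\int_K\!\int_Kg_t^0(z)\,g_1(z,w)\,l(z)\,l(w)\,dw\,dz\,dt>0.
$$
The assertions about long memory and the variance of the partial sums follow by summation. ∎
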